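\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[ruled,lined,noend]{algorithm2e}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,xspace,enumitem,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\SetArgSty{textup}
\SetKwProg{Upon}{upon}{:}{}
\DontPrintSemicolon

\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\PB}{\textnormal{\textsc{PB}}\xspace}
\newcommand{\Due}{\mathrm{Due}}
\newcommand{\dold}{\mathrm{old}}
\newcommand{\dnew}{\mathrm{new}}
\newcommand{\deadline}{\mathrm{deadline}}
\newcommand{\Cmove}{C_{\mathrm{move}}}
\newcommand{\wtot}{w_{\mathrm{tot}}}
\renewcommand{\O}{\mathcal O}

\title{Weighted paging with delay via bypassing:\\ a short proof of the tight bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
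\maketitle

\begin{abstract}
We give a short proof that weighted paging with delay has a randomized algorithm of
competitive ratio $\O(\log k)$. This tight bound was recently obtained by Born, Disser,
and Thelen using mirror descent, and by Naor and Tsachor using the hitting-set relaxation
of Gupta, Kumar, and Panigrahi. We instead reduce to fractional paging with bypassing, a
problem without delay. The reduction runs in phases. Each phase has a single budget, the
cost of freeing half a cache slot, and ends by converting its delay into one batch of page
accesses. The only result we import is the rounding theorem of Bansal, Buchbinder, and Naor
(FOCS 2007) for classical weighted paging.
\end{abstract}

\section{Introduction}

In \emph{weighted paging with delay}, an online algorithm manages a cache with room for $k$
out of $n$ pages and pays the weight of each page that it fetches. A request may be left
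waiting, at a cost that grows with the waiting time. Waiting allows one fetch to serve many
requests to the same page. It also allows many light pages to pass through a single slot, so
that the heavy page occupying this slot has to be evicted only once.

If requests cannot wait, the best randomized competitive ratio is $\Theta(\log k)$
\cite{Fiat91,BBN07}, and the lower bound remains valid with delay. Gupta, Kumar, and
Panigrahi \cite{GKP22} proved an upper bound of $\O(\log k\log n)$ with delay. The gap was
closed independently by Born, Disser, and Thelen \cite{BDT26} and by Naor and Tsachor
\cite{NT26}. Both proofs bring delay into the analysis that produces the logarithm: the first
into a Bregman potential, and the second into the linear program of \cite{GKP22}.

We show that the two can be kept apart. The logarithm comes from the standard fractional
paging rule, whose analysis does not mention delay. Delay is handled by an elementary
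reduction that loses a constant factor.

\subsection{Our results}

Our contribution is a new proof of the following theorem, for arbitrary weights and all
delay functions allowed in \cite{BDT26}. As usual, $\O(\log k)$ is read as $\O(1)$ for $k=1$.

\begin{theorem}[\cite{BDT26,NT26}]\label{thm:main}
Weighted paging with delay admits a clairvoyant randomized online algorithm that is
$\O(\log k)$-competitive.
\end{theorem}

The algorithm is explicit and has two rules (Algorithm~\ref{alg:PB}). As in \cite{BDT26},
the one external ingredient is the classical rounding theorem of \cite{BBN07}, stated here as
Theorem~\ref{thm:bbn}.

\paragraph{Significance}
The algorithm of \cite{BDT26} keeps a budget for every weight class and an account of claimed
delay for every page. Its potential can increase by an excess term, which is bounded by
distinguishing timely from overdue services and decomposing the optimum's periods level by
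level. The proof of \cite{NT26} needs the online solution of the hitting-set relaxation from
\cite{GKP22}, its conversion into cache configurations, a reduction from delay to time windows
with penalties, and an algorithm for joint replenishment with predictions. Our proof needs
none of these. There is one budget, which is reset in every phase, there is no potential
function, and weight classes occur only in the rounding theorem.

\subsection{Technique}

\paragraph{Fractional model.}
We move deterministically through fractional caches $y\in[0,1]^n$ and serve a page $p$ by
reaching $y_p=1$. The mass is normally $k$, but rounding tolerates mass $k+\frac12$. A page
that is at least half cached can therefore be served without making room. Any other page can
be served once half a slot has been freed, and the same half slot can be reused for any number
of pages. The budget $W$ of a phase is the cost of freeing it when the phase begins.

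\paragraph{Turning delay into accesses.}
In \emph{paging with bypassing}, an access to an uncached page $p$ may be answered by paying
$w_p$ without changing the cache. We run a fractional algorithm for this problem on an access
sequence that we generate ourselves. A page becomes \emph{due} when its delay reaches its
weight. If it is half cached, we access it at once. Otherwise it waits until the phase ends,
which happens when the weights of the waiting pages and the delay of their requests
\emph{from the current phase} add up to about $W$. We then access each waiting page $p$
repeatedly, about once per $w_p$ units of this delay.

This batch is expensive for the fractional algorithm, which must either keep missing or make
room, and so pays $\Omega(W)$ in the phase (Lemma~\ref{lem:budget}). But the optimum can afford
it (Proposition~\ref{prop:opt}). If the optimum stayed put during the phase, its own delay
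covers the accesses that it misses. If it moved, it can route the entire batch through the
slot of the last page it fetched. These two observations are the core of the proof.

\paragraph{Preemptive service.}
It remains to control requests left over from earlier phases. At the start of a phase, we serve
the most urgent light pages, up to total weight about $W$. The phase is over by the time all of
them are due, so no other leftover request waits too long (Lemma~\ref{lem:old}).

\subsection{Related work}

Several of our ingredients come from earlier work. Preemptive service was introduced to online
service with delay by Azar, Ganesh, Ge, and Panigrahi \cite{AGGP21}. Waiting until surplus delay
pays for a joint order, and then adding the items that would become due next, goes back to the
joint replenishment algorithm of Buchbinder et al.\ \cite{BKLMS13}. Naor and Tsachor \cite{NT26}
treat the cost of freeing a slot as a time-dependent cost of placing such an order. They take
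the cache configurations as given, whereas we feed every order back into the paging algorithm.

From Born, Disser, and Thelen \cite{BDT26} we take the idea of serving pages by round trips
through a temporary fractional hole, as well as variants of their effective deadlines and
overshoot. Lemma~\ref{lem:miss} adapts their charging of miss services, and they also use that
a lazy optimum holds the page it fetched last. The map that removes the extra half unit of mass
is theirs, following Bubeck et al.\ \cite{BCLLM18}.

Our update rule is that of Bansal, Buchbinder, and Naor \cite{BBN07}, except that the accessed
page may also be evicted, and Proposition~\ref{prop:bypass} is their analysis written without
linear programs. Paging with bypassing is an established problem; see Epstein et al.\
\cite{EILN15}. What we add is the reduction to it.

\section{Problem definition}

We use the model of \cite{BDT26}. There are $n>k$ pages with weights $w_i>0$, and finitely many
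requests. A request $r$ consists of a page $p_r$, an arrival time $a_r\ge0$, and a continuous,
nondecreasing, unbounded function $d_r\colon[0,\infty)\to[0,\infty)$ with $d_r(0)=0$. A
\emph{clairvoyant} online algorithm learns all three at time $a_r$.

A \emph{schedule} starts from a given cache of $k$ pages, never holds more than $k$ pages, and
may pass through several caches in one instant. It pays $w_i$ for each fetch of page $i$. It
must \emph{serve} each request $r$ by holding $p_r$ at some time $\tau\ge a_r$, and pays
$d_r(\tau_r-a_r)$ for the first such time $\tau_r$. A randomized algorithm is
\emph{$\rho$-competitive} if its expected cost on each fixed input is at most
$\rho\cdot\OPT+c$, where \OPT is the optimal offline cost and $c$ does not depend on the requests.

We also write \OPT for an optimal schedule. By postponing evictions until space is needed, we
may assume that each of its moves swaps one page for another. Events at the same time are
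ordered as follows: arrivals, then moves of \OPT, then actions of the algorithm.

For a set $X$ of pages, let $w(X)\coloneqq\sum_{i\in X}w_i$, and let $\wtot$ be the weight of
all pages. A \emph{state} is a vector $y\in[0,1]^n$, and its \emph{mass} is
$|y|\coloneqq\sum_iy_i$. Distances are measured by $\|v\|\coloneqq\sum_iw_i|v_i|$.

\section{Algorithm definition}

Our algorithm \PB (\emph{Phased Bypassing}) is deterministic and is given in
Algorithm~\ref{alg:PB}. It maintains a \emph{base state} $y$ of mass $k$, initially the indicator
vector of the initial cache. We now define the terms that it uses.

\paragraph{Accesses}
An \emph{access} to $p$ first sets $y_p$ to $1$. Then, as long as $|y|>k$, it continuously
decreases every positive coordinate $y_i$, including $y_p$, at rate
\begin{equation}\label{eq:rate}
    \frac1{w_i}\Big(1-y_i+\frac1{k+1}\Big).
\end{equation}
This process runs on a virtual clock and takes no real time. The \emph{cost} of the access is
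its total weighted movement: the initial increase $w_p(1-y_p)$ plus the weighted decrease. We
write $A$ for the total cost of all accesses. The base state changes only by accesses. In
particular, $y_p$ increases only when $p$ is accessed.

\paragraph{Sweeps}
For a state $y$ of mass $k$, the cost of freeing half a slot is
\[
    h(y)\coloneqq\min\big\{\|y-u\| : u\in[0,1]^n,\ |u|\le k-\tfrac12\big\}.
\]
Clearly $0<h(y)\le\wtot$, and for states $y,y'$ of mass $k$,
\begin{equation}\label{eq:h}
    h(y)\le\|y-y'\|+h(y'),
    \qquad\text{and}\qquad
    h(y)\le w_p/2\quad\text{if } y_p\ge\tfrac12.
\end{equation}
A \emph{sweep} of a set $X$ moves from $y$ to a minimizer $u$, raises each coordinate in $X$ to
$1$ and lowers it back, one at a time, and returns to $y$. It travels a distance of at most
$2h(y)+2w(X)$.

\paragraph{When a page is due}
A request is \emph{open} from its arrival until the algorithm next \emph{settles} its page, which
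\emph{closes} it. This is only bookkeeping: an open request may already have been served. The
execution is divided into \emph{phases}, the first of which begins before any other event. An open
request is \emph{new} if it arrived in the current phase, and \emph{old} otherwise. At time $t$, let
\[
    \dold_p(t)\coloneqq\sum_{r\text{ old},\ p_r=p}d_r(t-a_r),
    \qquad
    \dnew_p(t)\coloneqq\sum_{r\text{ new},\ p_r=p}d_r(t-a_r).
\]
We omit $t$ when it is the current time. Page $p$ is \emph{due} if $\dold_p+\dnew_p\ge w_p$, and
$\Due$ is the set of pages that are currently due. The \emph{overshoot} of $p$ is
$o_p\coloneqq\max\{0,\dnew_p-w_p\}$, and its \emph{multiplicity} is
$m_p\coloneqq\max\{1,\lceil\dnew_p/w_p\rceil\}$. Note that
\begin{equation}\label{eq:mult}
    w_p+o_p\le m_pw_p\le w_p+\dnew_p.
\end{equation}
When a phase begins, all open requests become old. We then let $\deadline(p)$ be the first time
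at which $\dold_p$ would reach $w_p$ if these requests stayed open, or $\infty$ if $p$ has no open
request. This is the only use of clairvoyance.

\begin{algorithm}[htbp]
    \caption{\textsc{Phased Bypassing} (\PB)}\label{alg:PB}
    begin the first phase, with budget $W\gets h(y)$\;
    \BlankLine
    \tcp{direct service}
    \Upon{\textup{some due page $p$ having $y_p\ge\frac12$}}{
        access $p$ once and settle $p$\;
    }
    \BlankLine
    \tcp{batch service, only if no direct service is possible}
    \Upon{$\sum_{p\in\Due}(w_p+o_p)\ge W$}{
        $Q\gets\Due$\;
        \lForEach{$p\in Q$}{access $p$ exactly $m_p$ times in a row and settle $p$}
        begin a new phase, with budget $W\gets h(y)$\;
        list the pages $q$ with $w_q<W$ by nondecreasing $\deadline(q)$\;
        $P\gets$ the shortest prefix with $w(P)\ge W$, or the whole list if there is none\;
        sweep $Q\cup P$\;
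    }
\end{algorithm}

\paragraph{The trajectory}
The output of \PB is a sequence of states, its \emph{trajectory}, which starts with the initial
base state. A direct service to $p$ appends the state in which $y_p$ has just been set to $1$,
followed by the new base state. A batch service appends the base state reached after all of its
accesses, followed by the states of the sweep. The states inside the accesses of a batch are
\emph{not} part of the trajectory. We say that the trajectory \emph{visits} $p$ whenever its
coordinate $p$ equals $1$. Its \emph{movement cost} $\Cmove$ is the sum of the distances between
consecutive states.

\subsection{Feasibility of \texorpdfstring{\PB}{PB}}

Between services, $\dold_p$ and $\dnew_p$ are nondecreasing and continuous, since $d_r(0)=0$. As
all triggering inequalities are weak, there is a first time at which a rule applies, unless none
ever does. Every service closes a request, so the execution is finite. Its last phase never ends,
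and we call the other phases \emph{complete}. No page is due when a phase begins.

\begin{lemma}\label{lem:feasible}
\PB has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
    \item Every state of the trajectory has mass at most $k+\frac12$.
    \item If $p$ is settled at time $t$, the trajectory visits $p$ at time $t$.
    \item A page that receives a direct service has overshoot $0$, and $\sum_po_p\le W$ at all times.
\end{enumerate}
\end{lemma}
\begin{proof}
A direct service adds at most $\frac12$ to a state of mass $k$, and a sweep adds at most $1$ to a
state of mass at most $k-\frac12$. This gives (a), and (b) holds by construction.

A due page with $y_p<\frac12$ keeps $y_p<\frac12$ until it is accessed. Hence a direct service to
$p$ can happen only at the time when $p$ becomes due. At that time $\dold_p+\dnew_p=w_p$, so
$o_p=0$. It follows that $\sum_po_p$ is continuous within a phase. It starts at $0$, and if it
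reaches $W$, the phase ends, because only due pages have positive overshoot.
\end{proof}

\section{Reducing to the cost of accesses}

In this section, we bound movement and delay in terms of $A$, without reference to \OPT. Let $W_j$
be the budget of phase $j$ and $A_j$ the cost of its accesses. For a complete phase, $A_j$
includes the accesses of the batch service that ends it, and $Q_j$ denotes the set $Q$ of that
service.

\subsection{Bounding the budgets}

\begin{lemma}\label{lem:budget}
Every complete phase $j$ satisfies $w(Q_j)\le2A_j$ and $W_j\le2A_j$. Consequently, the budgets of
all phases satisfy $\sum_jW_j\le2A+\wtot$.
\end{lemma}
\begin{proof}
When the batch service starts, no direct service is possible, so $y_p<\frac12$ for all $p\in Q_j$.
The first access to $p$ in the batch thus costs at least $w_p/2$, which gives $w(Q_j)\le2A_j$.

Suppose that every access of the batch finds its page $p$ with $y_p<\frac12$. Then
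\eqref{eq:mult} and the triggering condition give
\[
    2A_j\ge\sum_{p\in Q_j}m_pw_p\ge\sum_{p\in Q_j}(w_p+o_p)\ge W_j.
\]
Otherwise, some access to a page $p\in Q_j$ starts from a base state $y'$ with $y'_p\ge\frac12$.
Let $y$ be the base state at the beginning of the phase. By \eqref{eq:h},
\[
    W_j=h(y)\le\|y-y'\|+h(y')\le A_j+w_p/2\le2A_j.
\]
Finally, the budget of the last phase is at most $\wtot$.
\end{proof}

\subsection{Bounding movement cost}

\begin{proposition}\label{prop:move}
$\Cmove\le17A+6\wtot$.
\end{proposition}
\begin{proof}
Outside of sweeps, the trajectory moves at most $A$, by the triangle inequality. The sweep after
phase $j$ has $h(y)=W_{j+1}$, and $w(P)<2W_{j+1}$ because each listed page weighs less than
$W_{j+1}$. It therefore moves at most $6W_{j+1}+2w(Q_j)$. By Lemma~\ref{lem:budget}, these terms
sum to at most $16A+6\wtot$.
\end{proof}

\subsection{Bounding delay cost}

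We first show that the sweep takes care of all old requests that would otherwise wait too long.

\begin{lemma}\label{lem:old}
If $\dold_p>w_p$ at some moment, then $p$ belongs to the set $P$ that was swept at the beginning of
the current phase.
\end{lemma}
\begin{proof}
Let $t$ be the current time. Since $p$ has old requests, the phase is not the first one, and $p$
has not been settled in it. Let $s$ be the time at which it began. As
$\dold_p(s)<w_p<\dold_p(t)$, we have $s<\deadline(p)<t$. Consider time $\deadline(p)$, after any
actions of the algorithm at that time. The phase is still running and no rule applies, so
$w(\Due)<W$. Since $p$ is due, $w_p<W$, and thus $p$ was listed at time $s$.

Suppose that $p\notin P$. Then $w(P)\ge W$, and every $q\in P$ has $\deadline(q)\le\deadline(p)$.
Every $q\in P$ also had $y_q<\frac12$ when the phase began, since otherwise \eqref{eq:h} would give
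$W\le w_q/2<W$. So $q$ has received no direct service in this phase, and its old requests are still
open. Hence $P\subseteq\Due$, contradicting $w(\Due)<W$.
\end{proof}

We say that an integral schedule \emph{follows} \PB if, whenever the trajectory visits a page at
some time, the schedule holds this page at that time.

\begin{proposition}\label{prop:delay}
A schedule that follows \PB and has fetch cost $F$ serves every request, and its delay cost is at
most $2F+2A+3\wtot$.
\end{proposition}
\begin{proof}
By time $t\ge a_r$, request $r$ has \emph{accrued} the delay $d_r(\min\{t,\tau_r\}-a_r)$ in the
schedule, where $\tau_r=\infty$ if $r$ is never served. At any moment, the old requests to a page
$p$ have accrued at most $w_p$ in total. Indeed, either $\dold_p\le w_p$, or by Lemma~\ref{lem:old}
they were served no later than the beginning of the phase, when $p$ was not due. Hence the open
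requests to $p$ have accrued at most
\begin{equation}\label{eq:accrued}
    w_p+\dnew_p\le2w_p+o_p.
\end{equation}

Consider a settlement of $p$ at time $t$. The requests that it closes are served by time $t$
(Lemma~\ref{lem:feasible}(b)), so \eqref{eq:accrued} bounds their final delay cost. If this cost is
positive, one of them was not served on arrival. The schedule then fetched $p$ strictly after the
time of the previous settlement of $p$, if any, and no later than $t$. We charge $2w_p$ to this
fetch. No fetch is charged twice, so the charges total at most $2F$. By
Lemma~\ref{lem:feasible}(c), the terms $o_p$ vanish for direct services and sum to at most $W_j$
for the batch that ends phase $j$.

Now consider the requests that are never closed. By \eqref{eq:accrued} and
Lemma~\ref{lem:feasible}(c), they never accrue more than $2\wtot$ plus the budget of the last
phase. Since delay functions are unbounded, they too are served. The total delay cost is at most
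$2F+\sum_jW_j+2\wtot$, and Lemma~\ref{lem:budget} completes the proof.
\end{proof}

\section{Paging with bypassing}

Fix the sequence of accesses made by \PB. A \emph{bypassing schedule} for this sequence starts from
the initial cache, always holds $k$ pages, and may change them between accesses. It pays $w_i$
whenever it evicts a page $i$, and $w_p$ for every access to a page $p$ that it does not hold. Let
$B$ be the minimum cost of a bypassing schedule.

\begin{proposition}\label{prop:bypass}
$A\le4\ln(k+2)\cdot B+\wtot$.
\end{proposition}
\begin{proof}
Let $E$ be the total weighted decrease during accesses. The total weighted increase is at most
$E+\wtot$, so it suffices to show that $E\le2\ln(k+2)\cdot B$.

While the virtual clock runs, let $S\coloneqq\{i:y_i>0\}$, and let $C$ be the cache of a fixed
optimal bypassing schedule during the current access. Since $|y|>k$, we have $|S|\ge k+1$. By
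\eqref{eq:rate}, $E$ grows at rate
\[
    \sum_{i\in S}\Big(1-y_i+\frac1{k+1}\Big)
    \le|S|-k+\frac{|S|}{k+1}\le2(|S|-k)\le2|S\setminus C|.
\]
Hence $E\le2\sum_iT_i$, where $T_i$ is the virtual time that page $i$ spends in $S\setminus C$.

Fix $i$ and cut the access sequence into segments, right before each access to $i$. Within one
segment, $i$ stays in $S$ for virtual time at most
\[
    \int_0^1\frac{w_i}{1-v+\frac1{k+1}}\,\mathrm dv=w_i\ln(k+2).
\]
If a segment contributes to $T_i$, then the bypassing schedule pays $w_i$ for page $i$ in it:
either it does not hold $i$ during the access that opens the segment, or it holds $i$ at the start
and evicts it later in the segment. (Before the first access to $i$, the latter applies, since
$i\in S$ is only possible if $i$ is in the initial cache.) Thus $\sum_iT_i\le\ln(k+2)\cdot B$.
\end{proof}

\section{Charging to \texorpdfstring{\OPT}{OPT}}

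It remains to compare $B$ with \OPT. Write $\OPT=F^*+D^*$ for its fetch and delay cost. The pages
evicted by \OPT have total weight at most $F^*+\wtot$. A settlement of $p$ is a \emph{miss} if \OPT
does not hold $p$ at that moment, and the weight of this miss is $w_p$.

\begin{lemma}\label{lem:miss}
The total weight of all misses is at most $\OPT+\wtot$.
\end{lemma}
\begin{proof}
Consider a miss on $p$ at time $t$, and let $R$ be the set of requests that it closes. Since $p$ is
due, $\sum_{r\in R}d_r(t-a_r)\ge w_p$. If \OPT has not yet served any request in $R$, it pays delay
at least $w_p$ for them. Otherwise, it has held $p$ and then evicted it since the first request in
$R$ arrived, and hence after any earlier settlement of $p$. Different misses are charged to
different requests and evictions, so their total weight is at most $D^*+F^*+\wtot$.
\end{proof}

\begin{proposition}\label{prop:opt}
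$B\le4\cdot\OPT+2\wtot$.
\end{proposition}
\begin{proof}
We construct a bypassing schedule. It copies all moves of \OPT, at cost at most $F^*+\wtot$. For a
direct service to $p$, it pays $w_p$ in case of a miss and nothing otherwise. Consider the batch
that ends phase $j$, and let $M\subseteq Q_j$ be the set of pages whose settlement is a miss.

\emph{Case 1: \OPT did not move during phase $j$.} We keep the cache of \OPT throughout the batch.
By \eqref{eq:mult}, this costs
\[
    \sum_{p\in M}m_pw_p\le w(M)+\sum_{p\in M}\dnew_p.
\]
\OPT held no page of $M$ during the phase, so it has not served any new request to these pages.
Thus the last sum is at most its delay cost for requests that arrived in phase $j$.

\emph{Case 2: \OPT moved during phase $j$.} Let $q$ be the last page it fetched, which it still
holds. We keep its other $k-1$ pages and use the slot of $q$ for the rest: each page of
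$M\cup(Q_j\cap\{q\})$ is placed in this slot for its run of consecutive accesses, and $q$ is
restored after the batch. Every access finds its page cached. Each page of $M$ is evicted once and
$q$ is evicted at most twice, so the cost is at most $w(M)+2w_q$. Here $w_q$ is at most the fetch
cost of \OPT in phase $j$.

Summing over all services and applying Lemma~\ref{lem:miss}, we obtain
\[
    B\le(F^*+\wtot)+(\OPT+\wtot)+D^*+2F^*\le4\cdot\OPT+2\wtot.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

The last step is to round the trajectory. We use the following theorem on classical weighted paging.

\begin{theorem}[Bansal, Buchbinder, and Naor {\cite[Theorem~4.1]{BBN07}}]\label{thm:bbn}
Suppose that all weights are powers of two. Let $z^{(0)},z^{(1)},\dots$ be states of mass $k$ that
are revealed one at a time, where $z^{(0)}$ is integral. There is an online procedure that chooses
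random caches $C^{(0)},C^{(1)},\dots$ of $k$ pages such that, for all $\nu$ and $i$,
\[
    \Pr\big[i\in C^{(\nu)}\big]=z^{(\nu)}_i
    \qquad\text{and}\qquad
    \mathbb E\big[w(C^{(\nu+1)}\setminus C^{(\nu)})\big]\le5\,\|z^{(\nu+1)}-z^{(\nu)}\|.
\]
\end{theorem}

In \cite{BBN07}, fetching and evicting page $i$ each cost $w_i/2$. The inequality above results from
doubling both sides and dropping the evictions on the left.

\begin{proposition}[rounding]\label{prop:rounding}
If all weights are powers of two, there is a randomized online schedule that follows \PB with
probability $1$ and has expected fetch cost at most $20\,\Cmove$.
\end{proposition}
\begin{proof}
Map each state $x$ of the trajectory to the state $z$ with $z_i\coloneqq\max\{0,2x_i-1\}$. This map
fixes the values $0$ and $1$ and at most doubles distances. Moreover, $|z|\le k$. This is clear if
$z$ has at most $k$ positive coordinates, and otherwise Lemma~\ref{lem:feasible}(a) gives
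$|z|\le2(k+\frac12)-(k+1)=k$.

To reach mass exactly $k$, add $k$ dummy pages of weight $\min_iw_i$, each with coordinate
$1-|z|/k$. This at most doubles distances again. Apply Theorem~\ref{thm:bbn} to the resulting
states, which do not depend on any random choice, and treat cached dummy pages as empty slots. The
schedule starts from the initial cache, and a visited page has $z_i=1$, so it is cached with
probability $1$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem~\ref{thm:main}}}]
Rounding all weights up to powers of two loses at most a factor of $2$ in the competitive ratio. We
run \PB and output the schedule of Proposition~\ref{prop:rounding}. Let $F$ be its fetch cost. By
Proposition~\ref{prop:delay}, it serves every request with probability $1$, and its expected cost is
at most
\[
    3\,\mathbb E[F]+2A+3\wtot\le60\,\Cmove+2A+3\wtot=\O(A+\wtot),
\]
where the last step is Proposition~\ref{prop:move}. Propositions~\ref{prop:bypass}
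and~\ref{prop:opt} give
\[
    A\le16\ln(k+2)\cdot\OPT+\big(8\ln(k+2)+1\big)\wtot.
\]
The expected cost is therefore $\O(\log k)\cdot\OPT+\O(\wtot\log k)$, and the second term does not
depend on the requests.
\end{proof}

\section*{Disclosure of AI usage}
The proof and the text were produced by an AI system, Claude. Unlike the proof in \cite{BDT26}, this
proof has not been formally verified.

\end{document}
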